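\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Wild conic bundles]{Wild conic bundles and the bases of \\ fibrations on rational threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the birational types of all threefolds that carry a wild conic bundle, and show that such a threefold is rational exactly when its base is. In every characteristic, a fibration of a rational threefold by curves of genus at most two has a rational base.
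\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the rationality problem for threefolds that are fibred by curves, over an algebraically closed field $k$ of characteristic $p>0$.

By a \emph{fibration by curves} we mean a dominant rational map $X\dashrightarrow S$ of varieties such that $\dim X=\dim S+1$ and $K=k(S)$ is algebraically closed in $F=k(X)$. Its generic fibre is the regular proper curve $C$ over $K$ with function field $F$, and its \emph{genus} is $g=h^1(\OO_C)$. Fibrations of genus zero are the \emph{conic bundles}.

Suppose that $X$ is a rational threefold. If $F|K$ is separable, then $S$ is rational by the criterion of Castelnuovo and Zariski \cite{Zar58}. This is the starting point of the rationality theory of complex conic bundles, which is surveyed in \cite{Pro18}. It applies to all conic bundles when $p\neq2$, and to those with smooth generic fibre when $p=2$. For the latter, obstructions to rationality were found by Auel, Bigazzi, B\"ohning and von Bothmer \cite{ABBB21} and by Ambrosi and Ancona \cite{AA25}.

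If $p=2$ there are also \emph{wild} conic bundles. For these $F|K$ is inseparable and the general fibre is a double line. They occur in Koll\'ar's work on extremal rays \cite{Kol91}, and Mori and Saito \cite{MS03} classified the smooth Fano threefolds that carry one. The base of a wild conic bundle on a rational threefold is unirational, but by Zariski's examples \cite{Zar58} a unirational surface need not be rational. To our knowledge it has remained open which wild conic bundle threefolds are rational, and even whether their bases must be rational. Our main result answers both questions and gives the full birational classification.

\begin{thm}\label{thm:wild}
Let $S$ be a surface over an algebraically closed field of characteristic two.
\begin{enumerate}
\item[\upshape(i)] Up to birational equivalence over $S$ there is exactly one wild conic bundle $W(S)\dashrightarrow S$. It is given by
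\[ x^2=ay^2+b, \]
where $a,b$ is any $2$-basis of $k(S)$.
\item[\upshape(ii)] If $S$ is birational to $B\times\PP^1$ for a curve $B$, then $W(S)$ is birational to $B\times\PP^2$.
\item[\upshape(iii)] If $S$ is not ruled, then $W(S)$ is not separably uniruled, it has no other conic bundle structure, and $\Bir(W(S))\cong\Bir(S)$.
\end{enumerate}
In particular, $W(S)$ and $W(S')$ are birational if and only if $S$ and $S'$ are. Moreover, $W(S)$ is rational if and only if it is separably rationally connected, if and only if $S$ is rational.
\end{thm}

Items (i) and (ii) are elementary. Item (iii) is easy when $S$ is not uniruled, because then a general point of $W(S)$ lies on no rational curve except its fibre. The substantial case is that of the uniruled surfaces that are not ruled. These include all supersingular K3 surfaces in characteristic two and many surfaces of general type. Over a base of arbitrary dimension we show that the total space of a wild conic bundle is not separably uniruled if the base has a non-zero pluricanonical form, and that the conic bundle structure is unique if the base is of general type (Propositions~\ref{prop:theta} and~\ref{prop:unique}).

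Inseparable fibrations of positive genus exist in every characteristic \cite{Sch10}. Our second result shows that the base stays rational as long as the genus is small.

\begin{thm}\label{thm:genus}
Let $X$ be a separably rationally connected threefold, and let $X\dashrightarrow S$ be a fibration by curves of genus $g$. Assume that
\[ g\le2\ \text{ if } p=2,\qquad g\le 6\ \text{ if } p=3,\qquad g<\tfrac12(p-1)(p-2)\ \text{ if } p\ge5. \]
Then the surface $S$ is rational.
\end{thm}

Together with L\"uroth's theorem, this shows that in every characteristic the base of a Mori fibre space birational to $\PP^3$ is rational. For $p\ge5$ the bound on $g$ forces $F|K$ to be separable, so the new cases are $p=2$ and $p=3$; see Table~\ref{tab}. We make no claim about larger genera.

\begin{table}[h]
\begin{center}
\begin{tabular}{c c c}
\hline
characteristic & $F|K$ is always separable for & $S$ is rational for \\ \hline
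$p=2$ & no value of $g$ & $g\le2$ \\
$p=3$ & $g=0$ & $g\le6$ \\
$p\ge5$ & $g<(p-1)(p-2)/2$ & $g<(p-1)(p-2)/2$ \\ \hline
\end{tabular}
\vspace{2mm}
\caption{The range of the classical criterion and that of Theorem~\ref{thm:genus}.}\label{tab}
\end{center}
\end{table}

The difficulty in the inseparable case is that the pluricanonical forms of $S$ pull back to zero on $X$. The closest earlier comparison of the two canonical classes that we know of is due to Chen, Wang and Zhang \cite{CWZ23}. For inseparable fibrations it assumes that the base has maximal Albanese dimension, which excludes unirational bases.

We proceed as follows. The differentials of the functions on $S$ span a line in $\Omega_F$, and this line defines a dominant map from $X$ to the projectivized cotangent bundle of $S$. The map factors through the Frobenius pullback $F^p{\cdot}K$, the subfield through which Hilario and St\"ohr \cite{HiSt24} study separable non-smooth curves. A genus inequality of the kind obtained by Ji and Waldron \cite{JW21} bounds the degree of the map (Section~\ref{sec:fields}). This lets us turn a pluricanonical form on $S$ into a non-zero section of $\omega_X^{\otimes m}\otimes\Omega_X^{\otimes l}$ with $m>0$. Such a section rules out free rational curves, as in Koll\'ar's work on hypersurfaces \cite{Kol95} (Section~\ref{sec:tensors}). For wild conic bundles the section can be written down explicitly, and it determines the fibration (Section~\ref{sec:wild}). In Section~\ref{sec:example} we work out an example over a K3 surface.

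\section{Inseparable function fields over a surface}\label{sec:fields}

All differentials are taken over $k$. We use the standard facts on $p$-bases in \cite[\S26]{Mat86}. In particular, a finitely generated extension $F|K$ of function fields over $k$ is separable if and only if $F\otimes_K\Omega_K\to\Omega_F$ is injective. For $a\in F\setminus F^p$ and $h\in F$ we have
\begin{equation}\label{eq:line}
dh\in F\,da\quad\text{if and only if}\quad h\in F^p(a).
\end{equation}

In this section $X\dashrightarrow S$ is a fibration by curves of genus $g$ over a surface, and $F|K$ is inseparable. Since $K$ is algebraically closed in $F$ we have $K\cap F^p=K^p$. Fix a $p$-basis $a,b$ of $K$. Then $da\neq0$ in $\Omega_F$, and by inseparability
\[ db=\lam\,da\quad\text{for some }\lam\in F. \]
We put $F_1:=F^p{\cdot}K$.

\begin{lem}\label{lem:slope}
We have $F_1=F^p(a)$ and $[F:F_1]=p^2$. The function $\lam$ lies in $F_1$ and is transcendental over $K$.
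\end{lem}

\begin{proof}
By \eqref{eq:line} the field $K$ is contained in $F^p(a)$. As $[F:F^p]=p^3$, this gives the first assertion. Writing $b=\sum_{i<p}c_i^pa^i$ with $c_i\in F$ we obtain $\lam=\sum_i i\,c_i^pa^{i-1}\in F_1$.

Suppose that $\lam$ is algebraic over $K$, that is, $\lam\in K$. Let $D$ be a derivation of $F$ with $Da=1$. For $h\in K$ we have $dh=(Dh)\,da$, where $Dh=\partial h/\partial a+\lam\,\partial h/\partial b$ lies in $K$. The derivation $D^p$ kills $a$, hence it kills $K$. Thus $D$ restricts to a $K^p$-linear endomorphism of $K$ whose $p$-th power vanishes. Since $[K:K^p]=p^2$, its kernel has dimension at least $p$. But this kernel is $K\cap F^p=K^p$, a contradiction.
\end{proof}

The next lemma is a form of the well-known canonical bundle formula for inseparable covers \cite{RS76,Eke87}.

\begin{lem}\label{lem:cover}
Let $\rho:V'\to V$ be a finite morphism of smooth varieties with $k(V')=k(V)(h^{1/p})$, where $h\in k(V)\setminus k(V)^p$. Let $\NN\subset\Omega_V$ be the saturated subsheaf of rank one that is generically spanned by $dh$. Then
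\[ \omega_{V'}^{\otimes p}\cong\rho^*\big(\omega_V^{\otimes p}\otimes\NN^{\otimes(1-p)}\big). \]
\end{lem}

\begin{proof}
The sheaf $\NN$ is reflexive of rank one, hence invertible, and we may discard closed subsets of codimension two. A finite extension of discrete valuation rings of prime degree is generated by a uniformizer or by a lift of a generator of the residue extension. So we may assume that locally $\OO_{V'}=\OO_V[t]/(t^p-s)$ with $s\in\OO_V$. As $V'$ is smooth the form $ds$ has no zeros, and as $s\in k(V)^p(h)$ it generates $\NN$. We obtain an exact sequence of vector bundles
\[ 0\to\rho^*\NN\to\rho^*\Omega_V\to\Omega_{V'}\to\MM\to0, \]
where $\MM=\Omega_{V'/V}$ is generated by $dt$. If $t'=\varphi(t)$ is another local generator, with $\varphi$ a polynomial over $\OO_V$, then $dt'=\varphi'(t)\,dt$ in $\MM$ and $d(t'^p)=\varphi'(t)^p\,ds$ in $\NN$. Hence $\MM^{\otimes p}\cong\rho^*\NN$, and the lemma follows by taking determinants.
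\end{proof}

By resolution of singularities in dimension three \cite{CP09} we may assume that $X$ and $S$ are smooth and projective and that the fibration is a morphism $f:X\to S$. Let $\LL\subset\Omega_X$ be the saturated subsheaf of rank one that is generically spanned by $da$.

Let $P\to S$ be the $\PP^1$-bundle of rank one quotients of $\Omega_S$. The image of $f^*\Omega_S$ in $\Omega_X$ is such a quotient, so it defines a rational map $X\dashrightarrow P$. By Lemma~\ref{lem:slope} this map is dominant, and it identifies $k(P)$ with the subfield $K(\lam)$ of $F_1$. We put
\[ d:=[F_1:K(\lam)], \]
and we let $e$ be the inseparable degree of $F_1|K(\lam)$.

For a field $N$ with $F^{p^2}\subset N\subset F$ we denote by $X_N$ the normal variety with the topological space of $X$ and the structure sheaf $\OO_X\cap N$. Only three fields $N$ will occur. We fix an open set $U\subset X$, with complement of codimension at least two, over which these varieties $X_N$ are smooth. We also require that the rational maps from $X$ to $P$, and from $X_N$ to $P$ whenever $N\supset K(\lam)$, are morphisms over $U$. Note that $U$ contains the generic fibre $C$.

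All line bundles will be pulled back to $U$ and written additively in $\Pic(U)\otimes\mathbb{Q}$. We write $\alpha\ge\beta$ if a positive multiple of $\alpha-\beta$ is the class of an effective divisor. Let $\ka_X$, $\ka_1$, $\ka_P$, $\ka_S$ be the canonical classes of $X$, $X_{F_1}$, $P$, $S$, and let $\ell$, $\xi$ be the classes of $\LL$, $\OO_P(1)$. The pullback of $\OO_P(1)$ to $U$ is the image of $f^*\Omega_S$ in $\Omega_X$, whence
\begin{equation}\label{eq:xi}
\ell\ge\xi.
\end{equation}
The bundle $\Omega_P$ has a filtration whose quotients are the kernel of $\Omega_S\otimes\OO_P\to\OO_P(1)$, the bundle $\OO_P(1)$, and $\Omega_{P/S}$. Their classes are
\begin{equation}\label{eq:pieces}
\ka_S-\xi,\qquad\xi,\qquad\ka_S-2\xi,
\end{equation}
so that $\ka_P=2\ka_S-2\xi$.

The scheme $X_{F^p}$ is isomorphic to $X$, in such a way that $X\to X_{F^p}$ becomes the absolute Frobenius morphism. Therefore its canonical bundle, and the saturated subsheaf of its cotangent bundle spanned by $d(a^p)$, have classes $p\ka_X$ and $p\ell$. Applying Lemma~\ref{lem:cover} to $X_{F_1}\to X_{F^p}$ and $h=a^p$ we get
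\begin{equation}\label{eq:frob}
\ka_1=p\,\ka_X-(p-1)\,\ell.
\end{equation}

\begin{prop}\label{prop:genus}
We have $2g-2\ge p\big((p-1)d-2\big)$.
\end{prop}

\begin{proof}
We take degrees on $C$ in \eqref{eq:frob}. By adjunction $\omega_X$ restricts to the dualizing sheaf of $C$, so $\ka_X$ has degree $2g-2$. In the same way $\ka_1$ has degree $[F:F_1](2g_1-2)\ge-2p^2$, where $g_1\ge0$ is the genus of $F_1|K$. By \eqref{eq:xi} the degree of $\ell$ is at least that of $\xi$, which is $[F:K(\lam)]=p^2d$. Hence $p(2g-2)\ge-2p^2+(p-1)p^2d$.
\end{proof}

\begin{cor}\label{cor:small}
We have $g\ge(p-1)(p-2)/2$. Moreover:
\begin{enumerate}
\item[\upshape(a)] if $p=2$ and $g=0$, then $F_1=K(\lam)$;
\item[\upshape(b)] if $p=2$ and $g\le2$, then $d\le3$ and so $e\le2$;
\item[\upshape(c)] if $p=3$ and $g\le6$, then $d\le2$ and so $e=1$.
\end{enumerate}
\end{cor}

\section{Holomorphic tensors on fibrations of small genus}\label{sec:tensors}

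Let $F$ be a function field over $k$ of any dimension, and let $\omega_F$ be the top exterior power of $\Omega_F$. A \emph{divisorial ring} of $F$ is the local ring of a prime divisor on a normal model of $F$. We call an element of $\omega_F^{\otimes m}\otimes\Omega_F^{\otimes l}$ \emph{holomorphic} if it lies in $\omega_R^{\otimes m}\otimes\Omega_R^{\otimes l}$ for every divisorial ring $R$.

A holomorphic tensor is regular on every smooth model. Conversely, a tensor that is regular on a smooth model is regular at every divisorial ring with a centre on that model, and so it is holomorphic if the model is proper. By Abhyankar's inequality \cite{Abh56}, the intersection of a divisorial ring with a subfield $K\supset k$ is either $K$ or a divisorial ring of $K$.

The following observation goes back to Koll\'ar \cite{Kol95}.

\begin{lem}\label{lem:kollar}
If $k(X)$ has a non-zero holomorphic tensor in $\omega^{\otimes m}\otimes\Omega^{\otimes l}$, with $m>0$ and $l\ge0$, then $X$ is not separably uniruled.
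\end{lem}

\begin{proof}
Suppose that $Y\times\PP^1\dashrightarrow X$ is dominant, generically finite and separable, where we may take $Y$ smooth. The pullback of the tensor is non-zero and regular on $Y\times\PP^1$. On each curve $\{y\}\times\PP^1$ the bundle $\omega^{\otimes m}\otimes\Omega^{\otimes l}$ is a sum of line bundles of degrees at most $-2m$. Hence the pullback vanishes, a contradiction.
\end{proof}

We return to the setting and the notation of Section~\ref{sec:fields}.

\begin{prop}\label{prop:main}
Assume that $p=2$ and $e\le2$, or that $p=3$ and $e=1$. Then there are integers $m,r>0$ and $l\ge0$ such that
\[ m\,\ka_X+l\,\ell\ \ge\ r\,\ka_S. \]
If moreover $S$ has a non-zero pluricanonical form, then $X$ is not separably uniruled.
\end{prop}

\begin{proof}
Assume first that $e=1$. Then $X_{F_1}\dashrightarrow P$ is separable and generically finite, and so
\[ \ka_1\ge\ka_P=2\ka_S-2\xi\ge2\ka_S-2\ell. \]
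By \eqref{eq:frob} this means that $p\,\ka_X+(3-p)\,\ell\ge2\ka_S$, which has the required form because $p\le3$.

Assume next that $p=2$ and $e=2$. Let $M$ be the separable closure of $K(\lam)$ in $F_1$. Then $F_1=M(h^{1/2})$ for some $h\in M\setminus M^2$, and $M$ contains $F_1^2\supset F^4$. Let $\ka_M$ be the canonical class of $X_M$, and let $\nu$ be the class of the saturated subsheaf $\NN\subset\Omega_{X_M}$ spanned by $dh$. After removing a further subset of codimension two from $U$, we may assume that $\NN$ is a subbundle. Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:M}
2\ka_1=\ka_M+(\ka_M-\nu).
\end{equation}

As $X_M\dashrightarrow P$ is separable, we have $\ka_M\ge2\ka_S-2\xi$. For the same reason the pullback of $\Omega_P$ maps generically onto the rank two bundle $\Omega_{X_M}/\NN$. Thus the pullback of $\bigwedge^2\Omega_P$ admits a non-zero map to the line bundle $\det(\Omega_{X_M}/\NN)$, whose class is $\ka_M-\nu$. Now $\bigwedge^2\Omega_P$ is filtered by line bundles whose classes are the sums of two of the three classes in \eqref{eq:pieces}, and one of these line bundles inherits a non-zero map. Therefore
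\[ \ka_M-\nu\ge\alpha\,\ka_S-\beta\,\xi\quad\text{for some }(\alpha,\beta)\in\{(1,0),(1,1),(2,3)\}. \]
Combining \eqref{eq:frob}, \eqref{eq:M} and \eqref{eq:xi} we obtain
\[ 4\ka_X-2\ell=2\ka_1\ge(2+\alpha)\ka_S-(2+\beta)\xi\ge(2+\alpha)\ka_S-(2+\beta)\ell, \]
that is, $4\ka_X+\beta\ell\ge(2+\alpha)\ka_S$.

If $S$ has a non-zero pluricanonical form, then $\ka_S\ge0$. Hence a positive power of $\omega_X^{\otimes m}\otimes\LL^{\otimes l}$ has a non-zero section over $U$. This section extends to the smooth projective variety $X$, and Lemma~\ref{lem:kollar} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
We take $X$ and $S$ smooth and projective. Being separably rationally connected, $X$ is separably uniruled and its general point lies on a very free rational curve \cite[IV.3]{Kol96}.

We claim that all plurigenera of $S$ vanish. If $F|K$ is separable, then a non-zero pluricanonical form on $S$ pulls back to a non-zero section of a tensor power of $\Omega_X^2$. This is impossible, because such a section vanishes on every very free curve. If $F|K$ is inseparable, then by Corollary~\ref{cor:small} we have $p\le3$ and the hypothesis of Proposition~\ref{prop:main} holds, so the claim follows from that proposition.

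A smooth projective surface whose plurigenera all vanish is birational to $B\times\PP^1$ for a curve $B$ \cite{Mum69}. As $B$ is dominated by the rationally connected variety $X$, it is rational.
\end{proof}

\section{The birational classification of wild conic bundles}\label{sec:wild}

Let $X\dashrightarrow S$ be a conic bundle over a base of any dimension $n$. The anticanonical system embeds the generic fibre $C$ as a conic in $\PP^2_K$. If $F|K$ is separable, then $C$ becomes a projective line over a finite separable extension of $K$, and so $X$ is separably uniruled.

From now on we assume that the conic bundle is wild. Then $C$ is geometrically a double line, so $p=2$ and $C$ has an equation
\[ q=c_0x_0^2+c_1x_1^2+c_2x_2^2=0. \]
The coefficients are linearly independent over the subfield $K^2$ of squares. Otherwise a change of coordinates would give $c_2=0$, and $C$ would not be regular at $(0:0:1)$. Let $V\subset K$ be their span over $K^2$. Changing coordinates replaces $c_0,c_1,c_2$ by an arbitrary basis of $V$, and rescaling $q$ replaces $V$ by $uV$ with $u\in K^*$.

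\begin{lem}\label{lem:good}
Let $R$ be $K$ or a divisorial ring of $K$. After rescaling, $V$ has a basis $1,a,b$ with $a,b\in R$ such that $da,db$ are part of a basis of $\Omega_R$.
\end{lem}

\begin{proof}
Suppose that $R=K$. We rescale so that $1\in V$ and take any basis $1,a,b$. Then $a\notin K^2$ and $b\notin K^2+K^2a=K^2(a)$, so $da$ and $db$ are independent.

Let $R$ be divisorial, with uniformizer $t$ and residue field $\bar R$. Since $R$ is finite over $R^2$, the $R^2$-module $\Lambda=V\cap R$ is free of rank three. As $V\cap t^2R=t^2\Lambda$, the image of $\Lambda$ in $R/t^2R$ has dimension three over $\bar R^2$. Let $r$ be the dimension of its image in $\bar R$. Then the image of $V\cap tR$ in $tR/t^2R$ has dimension $3-r$. Replacing $V$ by $t^{-1}V$ if necessary, we may therefore assume that $r\ge2$.

After dividing $V$ by a unit of $R$ we have $1\in\Lambda$, and there is $a\in\Lambda$ with $\bar a\notin\bar R^2$. If $r=3$ we choose $b\in\Lambda$ with $\bar b\notin\bar R^2(\bar a)$. If $r=2$ we choose a uniformizer $b\in\Lambda$. In both cases $1,a,b$ is a basis of $V$, and the exact sequence
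\[ 0\to tR/t^2R\to\Omega_R\otimes\bar R\to\Omega_{\bar R}\to0 \]
shows that $da$ and $db$ are independent in $\Omega_R\otimes\bar R$.
\end{proof}

Given $R$, $a$, $b$ as in the lemma, we can find a smooth affine model $T$ of $K$ that has $R$ as a local ring, on which $a$ and $b$ are regular and $da,db$ are part of a basis of $\Omega_T$. We call
\[ X_T=\{x_0^2+ax_1^2+bx_2^2=0\}\subset\PP^2\times T \]
a \emph{standard model} of the conic bundle. The differential $x_1^2\,da+x_2^2\,db$ of the equation has no zeros on $X_T$. Hence $X_T$ is smooth over $k$, its canonical bundle is $\OO(-1)$, and there is an exact sequence
\begin{equation}\label{eq:standard}
0\to\OO(2)\oplus\OO^{\oplus(n-2)}\to\Omega_{X_T}\to\Omega_{\PP^2}|_{X_T}\to0.
\end{equation}
Here the first term is the image of $\Omega_T\otimes\OO_{X_T}$, and its summand $\OO(2)$ is generated by $da$ and $db$. We denote by $L\subset\Omega_F$ the line $F\,da=F\,db$.

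\begin{prop}\label{prop:theta}
There is an injective $K$-linear map
\[ \theta:\omega_K^{\otimes2}\to\omega_F^{\otimes2}\otimes L \]
whose tensor powers carry holomorphic pluricanonical forms of $K$ to holomorphic tensors of $F$. In particular, if $K$ has a non-zero holomorphic pluricanonical form, then $X$ is not separably uniruled.
\end{prop}

\begin{proof}
For $\sigma\in\omega_K$ let $\rho(\sigma)$ be the Poincar\'e residue along $q=0$ of
\[ q^{-1}\,\sigma\wedge(x_0\,dx_1\wedge dx_2+x_1\,dx_2\wedge dx_0+x_2\,dx_0\wedge dx_1). \]
It is a rational section of $\omega_X\otimes\OO(1)$, and it is non-zero if $\sigma\neq0$.

The vector $x^{(2)}=(x_0^2,x_1^2,x_2^2)$ is orthogonal to $c=(c_0,c_1,c_2)$, and by differentiation it is also orthogonal to $dc$. Hence the vector product of $c$ and $dc$ has the form
\[ c\times dc=x^{(2)}\,\eta, \]
where $\eta$ is a rational section of $\Omega_X\otimes\OO(-2)$. We define $\theta$ by
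\[ \theta(\sigma^{\otimes2})=\rho(\sigma)^{\otimes2}\otimes\eta\ \in\ \omega_F^{\otimes2}\otimes\Omega_F. \]

We claim that $\theta$ does not depend on the equation $q$. Multiplying $q$ by $u\in K^*$ multiplies $\rho$ by $u^{-1}$ and $\eta$ by $u^2$. Consider next a change of coordinates $x=Ax'$ with $A\in\mathrm{GL}_3(K)$. Since $\sigma\wedge dh=0$ for all $h\in K$, we have $\rho'=\det(A)^{-1}\rho$. Let $H$ be the matrix obtained by squaring the entries of $A$. Then $c'=H^{\mathsf T}c$ and $dH=0$, so
\[ c'\times dc'=\det(H)\,H^{-1}(c\times dc)=\det(A)^2\,x'^{(2)}\eta. \]
Thus $\eta'=\det(A)^2\eta$, which proves the claim.

On a standard model $X_T$ we have $c=(1,a,b)$, and therefore
\[ \eta=\frac{da}{x_2^2}=\frac{db}{x_1^2}. \]
This shows that $\theta$ is injective with values in $\omega_F^{\otimes2}\otimes L$, and that $L$ does not depend on the standard model. It also shows that $\eta$ is regular on $X_T$, because $x_1$ and $x_2$ have no common zero there. By adjunction $\rho(\sigma)$ is regular on $X_T$ when $\sigma$ generates $\omega_T$. Hence $\theta^{\otimes m}$ carries forms that are regular on $T$ to tensors that are regular on $X_T$.

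Now let $\tau\in\omega_K^{\otimes2m}$ be holomorphic, and let $R'$ be a divisorial ring of $F$. We apply Lemma~\ref{lem:good} to $R=R'\cap K$ and form the corresponding standard model. As $X_T$ is proper over $T$, the ring $R'$ has a centre on $X_T$. Hence $\theta^{\otimes m}(\tau)$ is regular at $R'$. The last assertion follows from Lemma~\ref{lem:kollar}.
\end{proof}

We need one more lemma. It is a case of Nagata's cancellation theorem \cite{Nag67}, and we include a short proof.

\begin{lem}\label{lem:cancel}
Let $K$ and $K'$ be function fields of surfaces with $K(\lam)=K'(\lam')$, where $\lam$ and $\lam'$ are transcendental over $K$ and $K'$ respectively. If $K$ has a non-zero holomorphic pluricanonical form, then $K=K'$.
\end{lem}

\begin{proof}
Let $S$ be a smooth projective model of $K$. For a sufficiently small smooth model $T'$ of $K'$, the inclusion $K\subset K'(\lam')$ defines a separable morphism $\varphi:T'\times\PP^1\to S$. The bundle $\varphi^*\omega_S$ has non-negative degree on the curves $\{t\}\times\PP^1$. Hence its image in $\Omega^2_{T'\times\PP^1}$ has no component in $\Omega_{T'}\otimes\Omega_{\PP^1}$. This means that $dK$ and $dK'$ span the same plane in $\Omega_{K(\lam)}$.

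The functions whose differentials lie in this plane form the field $K(\lam^p)=K'(\lam'^p)$. By induction $K(\lam^{p^i})=K'(\lam'^{p^i})$ for all $i$, and intersecting these fields gives $K=K'$.
\end{proof}

\begin{prop}\label{prop:unique}
Assume that $S$ is smooth and projective, and that it is a non-ruled surface or a variety of general type. Then $K$ is the only subfield of $F$ that defines a conic bundle structure on $X$.
\end{prop}

\begin{proof}
In both cases $S$ has non-zero pluricanonical forms. Let $K'\subset F$ define a conic bundle. By Proposition~\ref{prop:theta} the variety $X$ is not separably uniruled, so this conic bundle is wild as well. Let $X'\to T'$ be one of its standard models, and let $L'\subset\Omega_F$ be its line. Denote by $\LL,\LL'\subset\Omega_{X'}$ the saturated invertible subsheaves determined by $L$ and $L'$. Thus $\LL'$ is the summand $\OO(2)$ in \eqref{eq:standard}.

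Take a non-zero form $\tau\in H^0(S,\omega_S^{\otimes2m})$ with $m>0$. The tensor $\theta^{\otimes m}(\tau)$ is regular on $X'$. As $\LL$ is a subbundle outside a set of codimension two, this tensor is a non-zero global section of $(\omega_{X'}^{\otimes2}\otimes\LL)^{\otimes m}$.

Let $\Gamma$ be the reduction of a general closed fibre of $X'\to T'$. It is a line in $\PP^2$, and the section does not vanish identically on it. Since $\omega_{X'}$ has degree $-1$ on $\Gamma$, we conclude that $\deg(\LL|_\Gamma)\ge2$. On the other hand, by \eqref{eq:standard} the restriction of $\Omega_{X'}/\LL'$ to $\Gamma$ is an extension of $\OO(-1)\oplus\OO(-2)$ by a trivial bundle. So the map $\LL\to\Omega_{X'}/\LL'$ vanishes on $\Gamma$. These lines cover a dense subset of $X'$, and therefore
\[ \LL=\LL'. \]

It follows that $\omega_{X'}^{\otimes2}\otimes\LL$ is trivial. As the regular functions on $X'$ come from $T'$, the quotient of any two non-zero elements of $H^0(S,\omega_S^{\otimes2m})$ lies in $K'$. If $S$ is of general type, then for suitable $m$ these quotients generate $K$. Hence $K\subset K'$, and equality holds because $K$ is algebraically closed in $F$.

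If $S$ is a surface, then by \eqref{eq:line} and Lemma~\ref{lem:slope} the field $F^2{\cdot}K$ consists of the functions whose differentials lie in $L$, and likewise for $F^2{\cdot}K'$ and $L'$. So these two fields coincide. By Corollary~\ref{cor:small}~(a) this means that $K(\lam)=K'(\lam')$, and Lemma~\ref{lem:cancel} gives $K=K'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
(i) For a $2$-basis $a,b$ of $K$, the conic $x_0^2+ax_1^2+bx_2^2=0$ is the generic fibre of a smooth variety $X_T$ as above. It is therefore regular, and it defines a wild conic bundle. Conversely, since $[K:K^2]=4$, the space $V$ attached to a wild conic bundle is the kernel of a non-zero $K^2$-linear form on $K$. These forms make up a vector space of dimension one over $K$. Hence any two such spaces $V$ differ by a factor in $K^*$, and the two conics are isomorphic.

(ii) We write $K=k(B)(b)$ and choose $a\in k(B)\setminus k(B)^2$. Then $b=x^2+ay^2$, and so $F=k(B)(x,y)$.

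(iii) The first two assertions are Propositions~\ref{prop:theta} and~\ref{prop:unique}. By the second one, every $k$-automorphism of $F$ preserves $K$. By the uniqueness in (i), every $k$-automorphism of $K$ extends to $F$. The extension is unique, because an automorphism of $F|K$ fixes $\lam=db/da=y^2$ and $F$ is purely inseparable over $K(\lam)$.

Suppose that $W(S)$ and $W(S')$ are birational. If one of the two surfaces is not ruled, then $S$ and $S'$ are birational by (iii). Otherwise, by (ii), we have a birational map between $B\times\PP^2$ and $B'\times\PP^2$. Then either both curves are rational, or both have positive genus and the map induces a birational map between them, since a rational variety does not dominate a curve of positive genus. The final assertion follows from (ii) and Theorem~\ref{thm:genus}.
\end{proof}

The argument in (iii) that automorphisms of $K$ extend uniquely to $F$ works for every surface. We therefore obtain the following consequence for the Cremona group.

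\begin{cor}
In characteristic two the group $\Bir(\PP^3)$ acts transitively on the wild conic bundle structures of $\PP^3$, and the stabilizer of each of them is isomorphic to $\Bir(\PP^2)$.
\end{cor}

\section{A wild conic bundle over a K3 surface}\label{sec:example}

Let $p=2$, and let $S$ be the minimal model of the double plane
\[ z^2=u^4v+uv^4+uv. \]
This is the supersingular K3 surface of Artin invariant one, whose infinite automorphism group was determined by Dolgachev and Kond\=o \cite{DK03}. The only relation among $du$, $dv$, $dz$ in $\Omega_K$ is
\[ (v^4+v)\,du+(u^4+u)\,dv=0, \]
so $u,z$ is a $2$-basis of $K$. The wild conic bundle over $S$ is thus given by $x^2=uy^2+z$. Eliminating $z$ we find that $W(S)$ is birational to the affine hypersurface
\[ x^4+u^2y^4=u^4v+uv^4+uv. \]

The rational function field $k(u^{1/4},v^{1/4},y)$ is a purely inseparable extension of the function field of this hypersurface. Hence $W(S)$ is unirational, and any two general points on it are joined by a rational curve. Nevertheless, by Theorem~\ref{thm:wild} it is not separably uniruled, and in particular it is neither ruled nor stably rational. Its only conic bundle structure is
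\[ (x,y,u,v)\mapsto(u,\,v,\,x^2+uy^2)\in S, \]
and its group of birational transformations is isomorphic to $\mathrm{Aut}(S)$.

\end{document}
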